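\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\point}{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf \thesubsection.} }
\newcommand{\bpoint}[1]{\point{\bf #1.} }
\newcommand{\bpf}{\par\smallskip\noindent{\em Proof. }}
\newcommand{\epf}{\qed\par}
\numberwithin{equation}{subsection}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\Fsh}{\mathcal{F}}
\newcommand{\Hsh}{\mathcal{H}}
\newcommand{\Ish}{\mathcal{I}}
\newcommand{\Jsh}{\mathcal{J}}
\newcommand{\Zsh}{\mathcal{Z}}
\newcommand{\Cech}{\check{C}}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cdim}{\operatorname{cdim}}

\begin{document}
\pagestyle{plain}
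\title{Higher direct images under toric maps: a short proof and a formula for the divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\point Let $\phi\colon X\to Y$ be a toric fibration between smooth proper toric varieties, that is, a toric morphism with $\phi_*\Osh_X=\Osh_Y$, and let $L$ be a $T_X$-linearized line bundle on $X$. The kernel $T_K$ of $T_X\to T_Y$ acts on $R^i\phi_*L$ and splits it into eigensheaves $(R^i\phi_*L)_\mu$.

The $(D,E)$ theorem of Roth and Zotine \cite[Theorem 5.6]{RZ} describes each eigensheaf by a finite amount of data. For suitable divisors $D$ on $X$ and $E$ on $Y$, it is the $i$-th cohomology of a complex of ideal sheaves determined by $D$, twisted by $\Osh_Y(E)$. The complex is modelled on a {\em reduced \v{C}ech complex} of $X$, which has one term for each cone of the fan.

\bpoint{Earlier work} The proof in \cite{RZ} has three layers. The first is a general theory of reduced \v{C}ech complexes. The second constructs such a complex on every semi-proper toric variety. It uses the theorem that the non-negative part $X_{\geq0}$ of a proper toric variety is a ball, a toric Stein factorization, the topology of the fibre over a fixed point, and a product decomposition. The third layer chooses generators of the higher direct image over each chart of $Y$, builds a divisor from them, and patches these divisors together.

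For complete fans, H\"uttemann had already proved that the complex indexed by the cones computes quasi-coherent cohomology \cite[Proposition 2.2]{Hu}; see also \cite[Proposition 3.3]{BL}. More recently, Groh and Zach \cite{GZ} have used truncated \v{C}ech complexes to compute direct images along projections $X\times\Spec R\to\Spec R$.

\bpoint{Objectives} The main goal of this note is a simpler proof of the $(D,E)$ theorem. We also give short proofs of the two theorems beneath it, so that no result of \cite{RZ} is assumed.

The choice of generators and the patching can be dropped altogether, because $D$ and $E$ are given by a formula. Take a rational eigensection of $L$ with $T_K$-character $\mu$, let $A$ be its divisor, and write $A=\div(\chi^{a_\kappa})$ on the chart of each maximal cone $\kappa$ of $X$. For each primitive ray generator $w$ of the fan of $Y$, with prime divisor $F_w$, choose any lift $\tilde w\in N_{X,\RR}$. Then the pair
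\begin{equation}\label{eqn:formula}
E=\sum_w \Big\lceil \max_\kappa\,\langle a_\kappa,\tilde w\rangle\Big\rceil F_w,
\qquad D=A-\phi^*E
\end{equation}
works for all $i$ at once (Theorem \ref{thm:DE}). The reason is that, over a chart of $Y$, the complex of ideals is the \v{C}ech complex of $L$ with some weights discarded. For each discarded weight, the subset of $N_{X,\RR}$ which governs the cohomology is star-shaped about one of the $\tilde w$, and so nothing is lost.

\bpoint{Example} Let $X$ be the first Hirzebruch surface, with rays $(1,0)$, $(0,1)$, $(-1,1)$, $(0,-1)$, mapping to $Y=\PP^1$ by the first coordinate. Let $B$ be the $(-1)$-curve, $L=\Osh_X(-2B)$, and $A=-2B+\div(\chi^{(0,1)})$. The $a_\kappa$ are $(0,-1)$, $(-2,-1)$, $(0,1)$, $(0,1)$. With the lifts $(1,0)$ and $(-1,1)$, formula \eqref{eqn:formula} gives $E=F_{-1}$, and $D$ has coefficients $(0,-1,0,-1)$. The complex of ideals is $0\to\Osh_Y^2\to\Osh_Y$ in degrees $0,1,2$, with surjective last map. The eigensheaf of $R^1\phi_*L$ is therefore $\Osh_{\PP^1}(1)$, in agreement with \cite[Example B.2]{RZ}.

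\bpoint{Outline of the paper}

{\bf \S\ref{sec:cech}:} We prove that reduced \v{C}ech complexes compute cohomology \cite[Theorems 3.10 and 3.12]{RZ} by resolving the constant sheaf. This is a standard argument for ordinary \v{C}ech complexes, and Roig-Maranges \cite[\S4]{RM} used such a resolution on toric varieties.

{\bf \S\ref{sec:toric}:} We construct the complex on a semi-proper toric variety \cite[Theorem 4.16]{RZ} directly from the fan, using the classical dual cells of a barycentric subdivision.

{\bf \S\ref{sec:DE}:} We prove the $(D,E)$ theorem. The complex of ideals, and the idea of splitting it by weights, come from \cite{RZ}. The star-shaped argument is a variant of the convexity argument in the usual proof of Demazure vanishing \cite[\S3.5]{F}.

Toric varieties are normal and defined over $\CC$. We use their basic theory as presented in \cite{F}.

\section{Reduced \v{C}ech complexes}\label{sec:cech}

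\bpoint{Definition} Let $X$ be a topological space and $P$ a cell complex, with incidence numbers $\epsilon(\sigma,\sigma')$. As in \cite{RZ}, these vanish unless $\sigma\subset\sigma'$. Assign an open set $U_\sigma\subseteq X$ to each cell, and let $P_x$ consist of the cells $\sigma$ with $x\in U_\sigma$. We call this data a {\em reduced cover} if it satisfies the axioms of \cite{RZ}:
\begin{itemize}
\item[(P1)] $U_{\sigma'}\subseteq U_\sigma$ whenever $\sigma\subseteq\sigma'$, so that each $P_x$ is a subcomplex;
\item[(P2)] each $P_x$ is nonempty;
\item[(P3--4)] each $P_x$ has the integral cohomology of a point.
\end{itemize}
For a sheaf $\Fsh$ of abelian groups, the reduced \v{C}ech complex has terms
$$\Cech^i_P(\Fsh)=\prod_{\dim\sigma=i}\Gamma(U_\sigma,\Fsh).$$
The components of its differential are the restriction maps multiplied by $\epsilon(\sigma,\sigma')$. Intersecting a reduced cover with an open set $W$ gives a reduced cover of $W$, since the $P_x$ do not change.

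\bpoint{Theorem}\label{thm:cech} {\em For a reduced cover and any $\Fsh$ there is a natural spectral sequence
$$E_1^{i,j}=\prod_{\dim\sigma=i}H^j(U_\sigma,\Fsh)\ \Longrightarrow\ H^{i+j}(X,\Fsh),$$
with $d_1$ given by signed restrictions. In particular, if $\Fsh$ has no higher cohomology on the $U_\sigma$, the edge maps $H^i(\Cech_P^\bullet(\Fsh))\to H^i(X,\Fsh)$ are isomorphisms.}

\bpf Write $\ZZ_U$ for the extension by zero of the constant sheaf on $U$, and put $\Zsh_i=\bigoplus_{\dim\sigma=i}\ZZ_{U_\sigma}$. The inclusions $\ZZ_{U_{\sigma'}}\subseteq\ZZ_{U_\sigma}$, multiplied by the incidence numbers, and the inclusions into $\ZZ_X$ give a sequence
$$\cdots\longrightarrow\Zsh_1\longrightarrow\Zsh_0\longrightarrow\ZZ_X\longrightarrow0 .$$
Its stalk at $x$ is the augmented cellular chain complex of $P_x$, which is exact by (P3--4) and universal coefficients.\footnote{If $P_x$ is infinite, its homology groups are still finitely generated: if $H_n$ were not, then $H^n$ or $H^{n+1}$ would be uncountable \cite[Proposition 3F.12]{Ha}.}

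Now $\Hom(\Zsh_\bullet,-)=\Cech^\bullet_P(-)$. Hence, if $\Fsh\to\Jsh^\bullet$ is an injective resolution, each $\Cech_P^\bullet(\Jsh^j)$ is a resolution of $\Gamma(X,\Jsh^j)$, and the double complex $\Cech_P^\bullet(\Jsh^\bullet)$ computes $H^\bullet(X,\Fsh)$. Taking cohomology first in the direction of $\Jsh^\bullet$ gives the stated $E_1$ term. \epf

\smallskip
The edge maps in \cite{RZ} are defined in the same way from the Godement resolution. Mapping that resolution to $\Jsh^\bullet$ shows that they agree with ours.

\section{Reduced covers of semi-proper toric varieties}\label{sec:toric}

\bpoint{Fans with convex support}\label{sec:convex} Let $X$ be a toric variety with fan $\Sigma$ in $N_\RR$, affine charts $U_\sigma$, and orbits $O(\sigma)$. Assume that $X$ is {\em semi-proper}, meaning that $X\to\Spec\Gamma(X,\Osh_X)$ is proper.

Let $Q$ be the convex hull of the support $|\Sigma|$. Then $\Spec\Gamma(X,\Osh_X)$ is the affine toric variety of the image of $Q$ in $N_\RR/(Q\cap-Q)$. A toric morphism is proper exactly when the support of the source fan is the full preimage of the support of the target fan \cite[\S2.4]{F}. Thus $|\Sigma|=Q$ is convex.

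Call a cone of $\Sigma$ {\em interior} if it meets the relative interior of $Q$, and let $\Sigma^\circ$ be the poset of interior cones. Any cone containing an interior cone is interior. If $X$ is proper, then $\Sigma^\circ=\Sigma$.

For $\gamma\in\Sigma$, the cones containing $\gamma$ project bijectively onto the cones of a fan $\Sigma/\gamma$ in $N_\RR/\RR\gamma$. We need two facts about this fan.
\begin{itemize}
\item[(a)] Its support is the image of $Q$, and so is convex. Indeed, let $p$ be in the relative interior of $\gamma$ and $v\in Q$. For small $t>0$ the point $p+tv\in Q$ lies in a cone containing $p$, and such a cone contains $\gamma$.
\item[(b)] A cone $\sigma\supseteq\gamma$ is interior if and only if its image is. Indeed, $\sigma$ fails to be interior exactly when it is killed by a linear form which is non-negative, and not identically zero, on $Q$. Such a form factors through $N_\RR/\RR\gamma$.
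\end{itemize}
We write $\Delta(\cdot)$ for the order complex of a poset, whose simplices are the chains.

\bpoint{Lemma}\label{lem:fan} {\em Let $\Sigma$ be a fan with convex support $Q$. Then $\Delta(\Sigma^\circ)$ is contractible. If $Q$ is a vector space, then $\Delta(\Sigma\setminus\{0\})$ is a sphere of dimension $\dim Q-1$.}

\bpf Barycentric subdivision identifies $Q\setminus\{0\}$ with $\RR_{>0}\times\Delta(\Sigma\setminus\{0\})$. If $Q$ is a vector space, this gives the second claim, and $\Delta(\Sigma^\circ)$ is a cone because $\Sigma^\circ$ has a least element.

Otherwise the relative interior of $Q$ is $\RR_{>0}\times G$, where $G$ is the set of points having a nonzero barycentric coordinate at some interior cone. So $G$ is contractible. Shrinking the other coordinates to zero, and rescaling, deformation retracts $G$ onto $\Delta(\Sigma^\circ)$. \epf

\bpoint{Theorem}\label{thm:toric} {\em A semi-proper toric variety $X$ has a reduced cover by torus-stable open affines such that $P$ is finite and $\dim P$ equals the coherent cohomological dimension $\cdim X$.}

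\bpf Put $P=\Delta(\Sigma^\circ)$. For $\sigma\in\Sigma^\circ$, the subcomplex $\Delta(\{\sigma'\supseteq\sigma\})$ is the cone over $\Delta(\{\sigma'\supsetneq\sigma\})$. By (b), the zero cone of $\Sigma/\sigma$ is interior, so the support of $\Sigma/\sigma$ is a vector space. By Lemma \ref{lem:fan}, our subcomplex is therefore a ball of dimension $\dim Q-\dim\sigma$, whose boundary is the union of the balls of the larger cones. These balls are the closed cells of a regular cell structure on $P$. Assign $U_\sigma$ to the cell of $\sigma$. Then (P1) holds.

If $x\in O(\gamma)$, then $x\in U_\sigma$ exactly when $\sigma\supseteq\gamma$. So $P_x=\Delta((\Sigma/\gamma)^\circ)$ by (b), and this is contractible by (a) and Lemma \ref{lem:fan}. This proves (P2--4).

Theorem \ref{thm:cech} now gives $\cdim X\leq d:=\dim P$. For the other inequality, let $\sigma$ be the cone of a $d$-cell, let $Z=\overline{O(\sigma)}$, and let $\Fsh\subseteq\Osh_Z$ be the ideal of $Z\setminus O(\sigma)$. A section of $\Fsh$ of weight zero is a constant. A nonzero one exists on $U_{\sigma'}$ exactly when $U_{\sigma'}$ meets $Z$ but not $Z\setminus O(\sigma)$, that is, when $\sigma'=\sigma$. The weight zero part of $\Cech_P^\bullet(\Fsh)$ is thus one-dimensional and lies in degree $d$, so $H^d(X,\Fsh)\neq0$. \epf

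\bpoint{Remark} The proof works over any field. The next section needs only the existence of the cover for proper $X$, where each $P_x$ is simply a cone.

\section{The complex of ideals and the $(D,E)$ theorem}\label{sec:DE}

\bpoint{Setup} Let $\phi\colon X\to Y$ be a toric fibration between smooth proper toric varieties. We also write $\phi$ for the surjection $N_{X,\RR}\to N_{Y,\RR}$, and we regard functions on $Y$ as functions on $X$. The character lattice $M_Y$ is then the subgroup of $M_X$ which is trivial on $T_K$.

Fix a finite reduced cover $\{U_\sigma\}_{\sigma\in P}$ of $X$ by torus-stable affines. Theorem \ref{thm:toric} supplies one. Any will do, including the one indexed by $X_{\geq0}$ in \cite{RZ}.

Let $L$ be a $T_X$-linearized line bundle and $\mu$ a character of $T_K$. Multiplying any rational $T_X$-eigensection of $L$ by a suitable $\chi^m$, we obtain one, $s$, with $T_K$-character $\mu$. Put $A=\div(s)$, and use $s$ to identify $L$ with $\Osh_X(A)\subset\CC(X)$. This grades the sections and cohomology of $L$ on torus-stable open sets by $M_X$, with $\chi^m$ in degree $m$. The $\mu$-eigenspace is the sum of the pieces with $m\in M_Y$.

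A {\em pair} for $\mu$ consists of torus-stable Cartier divisors $D$ on $X$ and $E$ on $Y$ such that $D+\phi^*E=A$ for some such $s$. Equivalently, $\Osh_X(D)\cong L\otimes\phi^*\Osh_Y(-E)$ and $D$ has $T_K$-character $\mu$, as in \cite[\S5.5]{RZ}.

\bpoint{The complex} Given a pair, define ideal sheaves on $Y$ by
$$\Ish_{D,\sigma}(V)=\{f\in\Osh_Y(V)\mid f\in\Gamma(U_\sigma\cap\phi^{-1}(V),\Osh_X(D))\}.$$
Each is the kernel of a map from $\Osh_Y$ to the quasi-coherent sheaf $(\phi|_{U_\sigma})_*(\CC(X)/\Osh_X(D))$, and so is coherent. With the signed inclusions as differentials, they form a complex $C_P^\bullet(\Ish_D)$.

If $f\in\Ish_{D,\sigma}(V)$ and $g\in\Gamma(V,\Osh_Y(E))$, then $fg$ is a section of $L=\Osh_X(A)$ on $U_\sigma\cap\phi^{-1}(V)$. So multiplication maps the sections of $C_P^\bullet(\Ish_D)\otimes\Osh_Y(E)$ over $V$ into $\Cech_P^\bullet(L|_{\phi^{-1}(V)})$. Composing with the edge maps of Theorem \ref{thm:cech} and sheafifying, we obtain the maps of \cite[\S5.5]{RZ},
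$$\theta^i\colon\Hsh^i\big(C_P^\bullet(\Ish_D)\big)\otimes\Osh_Y(E)\longrightarrow(R^i\phi_*L)_\mu .$$

In the next two lemmas $\tau$ is a cone of the fan of $Y$, $V\subseteq Y$ is its affine chart, and $W=\phi^{-1}(V)$.

\bpoint{Lemma}\label{lem:weights} {\em For any pair, the map $\theta^i$ on sections over $V$ is the inclusion
$$\bigoplus_{m\in M_Y,\ \chi^m\in\Gamma(V,\Osh_Y(E))}H^i(W,L)_m\ \subseteq\ \bigoplus_{m\in M_Y}H^i(W,L)_m .$$}

\bpf Each $U_\sigma\cap W$ is torus-stable, and it is affine because it is closed in $U_\sigma\times V$. By Theorem \ref{thm:cech} the graded complex $\Cech_P^\bullet(L|_W)$ computes $H^\bullet(W,L)$. By naturality it does so equivariantly, hence degree by degree.

Write $E|_V=\div(\chi^u)$, so that $A=D+\div(\chi^u)$ on $W$. Inside $\CC(X)$ we then have
$$\Gamma\big(V,\Ish_{D,\sigma}\otimes\Osh_Y(E)\big)=\chi^{-u}\,\Ish_{D,\sigma}(V)=\Gamma(V,\Osh_Y(E))\cap\Gamma(U_\sigma\cap W,L).$$
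Both spaces on the right are spanned by characters. Hence the sections of $C_P^\bullet(\Ish_D)\otimes\Osh_Y(E)$ over $V$ are exactly the graded pieces of $\Cech_P^\bullet(L|_W)$ with $\chi^m\in\Gamma(V,\Osh_Y(E))$. Now take cohomology, which commutes with direct sums and, for quasi-coherent sheaves, with $\Gamma(V,-)$. \epf

\bpoint{Lemma}\label{lem:star} {\em Write $A=\div(\chi^{a_\kappa})$ on the chart of each maximal cone $\kappa$ of $X$. Suppose that $m\in M_X$ and $v_0\in\phi^{-1}(\tau)$ satisfy $\langle m+a_\kappa,v_0\rangle<0$ for all $\kappa$. Then $H^i(W,L)_m=0$ for all $i$.}

\bpf Let $h$ be the continuous piecewise linear function on $N_{X,\RR}$ which equals $m+a_\kappa$ on $\kappa$. Since $\phi$ is proper, the fan of $W$ has support $Q=\phi^{-1}(\tau)$, a convex cone. Demazure's formula \cite[\S3.5]{F}, valid for torus-stable Cartier divisors on any toric variety, identifies the graded piece with a relative singular cohomology group:
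$$H^i(W,L)_m\cong H^i(Q,\Omega;\CC),\qquad\Omega=\{v\in Q\mid h(v)<0\}.$$
Every linear piece of $h$ is negative on $v_0$, so $h$ strictly decreases along every line in the direction $v_0$. Thus $h(v_0)<h(0)=0$, and for $v\in\Omega$ and $0<t\leq1$,
$$h\big((1-t)v+tv_0\big)<h\big((1-t)v\big)\leq0 .$$
So $\Omega$ is star-shaped about $v_0$. Both $Q$ and $\Omega$ are contractible, and the relative cohomology vanishes. \epf

\bpoint{Theorem ($(D,E)$ theorem)}\label{thm:DE} {\em Let $\mu$ be any character of $T_K$.
\begin{enumerate}
\item[(a)] For the pair $(D,E)$ given by \eqref{eqn:formula}, $\theta^i$ is an isomorphism for every $i$.
\item[(b)] If $\theta^i$ is an isomorphism for a pair $(D,E)$, and $E'$ is an effective $T_Y$-stable divisor, then $\theta^i$ is an isomorphism for $(D-\phi^*E',E+E')$.
\end{enumerate}}

\bpf It suffices to look at sections over each chart $V$, with cone $\tau$.

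(a) Let $e_w$ be the coefficient of $F_w$ in $E$. If $m\in M_Y$ and $\chi^m\notin\Gamma(V,\Osh_Y(E))$, then $\langle m,w\rangle+e_w<0$ for some ray generator $w$ of $\tau$. Its lift $\tilde w$ lies in $\phi^{-1}(\tau)$, and for all $\kappa$,
$$\langle m+a_\kappa,\tilde w\rangle\leq\langle m,w\rangle+e_w<0 .$$
By Lemma \ref{lem:star}, $H^i(W,L)_m=0$. The inclusion in Lemma \ref{lem:weights} is therefore an equality.

(b) The new pair has the same $A$, and $\Osh_Y(E)\subseteq\Osh_Y(E+E')$. So the left side in Lemma \ref{lem:weights} can only grow, and the right side is unchanged. \epf

\bpoint{Remarks}
(1) By (b) we may take $E$ effective, as in \cite{RZ}. The smoothness of $X$ was not used, and that of $Y$ only ensured that $E$ is Cartier.

(2) If one wants only the existence of a pair, coherence can replace Lemma \ref{lem:star}. Each $(R^i\phi_*L)_\mu(V)$ has finitely many homogeneous generators, and there are finitely many charts. By Lemma \ref{lem:weights}, any $E$ large enough to allow the poles of the corresponding characters will do.

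(3) Lemma \ref{lem:star} also bounds the characters which occur. Suppose that $(R^i\phi_*L)_\mu\neq0$. Applying the lemma with $m\in M_Y$ and $v_0\in\ker\phi$ gives $\max_\kappa\langle a_\kappa,v_0\rangle\geq0$ for all such $v_0$. So $0$ lies in the convex hull of the $a_\kappa|_{\ker\phi}$. Now $\mu-a_\kappa|_{T_K}$ is the $T_K$-weight of the generator $\chi^{-a_\kappa}s$ of $L$ on the chart of $\kappa$. Hence $\mu$ lies in the convex hull of the $T_K$-weights of $L$ at the fixed points of $X$.

(4) To pass to modules, let $S$ be the Cox ring of $Y$. Let $I_\sigma\subseteq S$ be spanned by the monomials $y^F$, for effective $T_Y$-stable $F$ with $D+\phi^*F\geq0$ on $U_\sigma$. Given a chart $V$, let $G$ be the sum of the $F_w$ which miss $V$. The divisors $G$ and $\phi^*G$ are effective, with supports $Y\setminus V$ and $X\setminus W$. So $\chi^m\in\Ish_{D,\sigma}(V)$ exactly when $y^{\div(\chi^m)+kG}\in I_\sigma$ for $k\gg0$, which says that $I_\sigma$ sheafifies to $\Ish_{D,\sigma}$. Sheafification is exact \cite[Proposition 3.1]{C}. Thus the $i$-th cohomology of the complex of monomial ideals $I_\sigma$, shifted by $E$, is a finitely generated $S$-module which sheafifies to $(R^i\phi_*L)_\mu$.

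\end{document}
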